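\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\area}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\T}{\mathrm T}
\newcommand{\Rect}{\mathrm R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}

\title{On the relaxed area of the graph of maps from the plane to the plane
taking three values: a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a map from a disk to the vertices of a triangle, whose jump
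consists of three $\mathcal C^2$ curves issuing from one point. Bellettini,
Elshorbagy, Paolini and Scala bounded the relaxed area of the graph of $u$ in
terms of three minimal graphs, coupled through a connection in the triangle,
and proved that an optimal connection exists. In this paper we give a short
elementary proof of both assertions. The approximating maps are built by
composing the branches of the connection with the distance from the jump, so
that nothing has to be constructed at the triple junction. The optimal
connection is found by minimizing over a compact convex set of triples of
monotone curves, with no use of currents.
\end{abstract}

\noindent{\bf Key words:} Relaxation, area functional, triple junction,
Plateau problem.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q05, 49Q20.

\section{Introduction}\label{sec:intro}

The graph of a Lipschitz map $v:\Omega\subset\R^2\to\R^2$ has area
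\[
\area(v,\Omega)=\int_\Omega\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx .
\]
When $\Omega$ is bounded and open, this notion is extended to
$v\in L^1(\Omega;\R^2)$ by relaxation:
\[
\A(v,\Omega):=\inf\Big\{\liminf_{\eps\to0}\area(v^\eps,\Omega):\
v^\eps\in\Lip(\Omega;\R^2),\ v^\eps\to v\text{ in }L^1(\Omega;\R^2)\Big\}.
\]
Confirming a conjecture of De Giorgi, Acerbi and Dal Maso \cite{AD} showed that
$\A(v,\cdot)$ need not be subadditive. One of their examples is the map sending
three equal sectors of a disk to the vertices of an equilateral triangle.
Bellettini and Paolini \cite{BP} estimated its relaxed area by means of a
nonparametric Plateau problem, and Scala \cite{Sc} proved that their estimate
is sharp. The upper bound was extended to nonsymmetric configurations by
Bellettini, Elshorbagy, Paolini and Scala \cite{BEPS}, and their theorem is the
subject of this paper. Upper bounds of a different kind for three-valued maps
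are given in \cite{SS}; for junctions in the relaxation with respect to strict
$\BV$ convergence, see \cite{BCS,MS}.

Let us describe the setting of \cite{BEPS}. A double index $ij$ always ranges
in $\{12,23,31\}$. Let $D\subset\R^2$ be an open disk and $Q\in D$. Let
$C_{ij}$ be three embedded curves of lengths $r_{ij}$, of class $\mathcal C^2$
up to their endpoints, which run in $D$ from $Q$ to $\partial D$. They reach
$\partial D$ transversely, and intersect one another only at $Q$.
(Transversality at $Q$ is also assumed in \cite{BEPS}; we shall not need it.)
The curves divide $D$ into three open connected regions $E_1,E_2,E_3$, with
$C_{ij}$ separating $E_i$ from $E_j$. In the target plane we fix a closed
nondegenerate triangle $\T$ with vertices $\alpha_1,\alpha_2,\alpha_3$, and set
\[
\ell_{ij}:=|\alpha_i-\alpha_j|,\qquad
\Rect_{ij}:=(0,\ell_{ij})\times(0,r_{ij}).
\]
A connection $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ joins a point of $\T$ to the
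three vertices, in such a way that each $\Gamma_i\cup\Gamma_j$ is the graph,
vertical parts included, of a $\BV$ function $\varphi_{ij}$ over the side
$\overline{\alpha_i\alpha_j}$ (Definition \ref{def:connection}). The class of
all connections is denoted by $X$, and that of the Lipschitz ones by $X_\Lip$.
For $\varphi\in L^1(0,\ell_{ij})$ let
\begin{equation}\label{eq:Aij}
\fA_{ij}(\varphi):=\inf_f\int_{\Rect_{ij}}\sqrt{1+|\nabla f|^2}\,ds\,dt,
\end{equation}
the infimum being taken over all $f\in W^{1,1}(\Rect_{ij})$ with trace
$\varphi$ on the side $\{t=0\}$ and trace $0$ on the sides $\{s=0\}$ and
$\{s=\ell_{ij}\}$. Finally, let
\begin{equation}\label{eq:G}
\G(\Gamma):=\fA_{12}(\varphi_{12})+\fA_{23}(\varphi_{23})
+\fA_{31}(\varphi_{31}).
\end{equation}
In \cite{BEPS} the number $\fA_{ij}(\varphi_{ij})$ is written
$\fA_{ij}(\Gamma)$, and is introduced as the area of the minimal graph solving
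\eqref{eq:Aij}. Only the value of the infimum plays a role here.

\begin{Theorem}[{\cite[Theorem 1.1]{BEPS}}]\label{teo:main}
Let $u:D\to\R^2$ be equal to $\alpha_i$ in $E_i$, $i=1,2,3$. Then $\G$ attains
its minimum on $X$, and
\[
\A(u,D)\le|D|+\min\{\G(\Gamma):\Gamma\in X\}.
\]
\end{Theorem}

The proof in \cite{BEPS} has two laborious parts. The first is the definition
of the approximating maps near $Q$. There a small polygon is cut into four or
six triangles, according to the angles at $Q$, and the map is extended along
foliations by segments, for which a Lipschitz estimate has to be proved. The
second is the analysis of $X$, which goes through a piecewise linear
approximation, a length bound with separate arguments for acute and obtuse
angles, and a compactness theorem proved with Cartesian and integral currents.
We replace these parts by the following two observations.

First, if $\gamma_i$ parametrizes $\Gamma_i$ starting from the triple point and
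$d$ is the distance from the jump, the formula $v^\eps=\gamma_i(d/\eps)$ in
$E_i$ defines a Lipschitz map with zero Jacobian on the \emph{whole} disk. The
three surfaces are then inserted by adding to $v^\eps$ a term which vanishes
near $Q$. No gluing at $Q$ is left to do, and the connection need not be
smoothed.

Second, being a graph over two sides of $\T$ means that two independent linear
functions are monotone along $\Gamma_i$. If their sum is taken as parameter,
and the branches are allowed to overlap, one obtains a \emph{compact convex}
set of triples of curves. Compactness gives a minimizer, and a convex
combination with three segments gives the density of $X_\Lip$.

Several ideas come from earlier work. The form of the approximating maps along
the jump, and the principle that near $Q$ they should take values in the
connection, are those of \cite{BP,BEPS}. The $L^1$-continuity of $\G$, and the
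removal of an overlap by moving the triple point, appear in
\cite[Section 5]{BEPS}. Composing a profile with a distance function is
customary in the theory of phase transitions \cite{Mo,Ba}, and parametrizing a
monotone curve by the sum of its coordinates is Minty's device \cite{Mi}. No
result of these papers is used in the proofs.

The paper is organized as follows. Section \ref{sec:prel} collects standard
facts on graphs and traces. In Section \ref{sec:G} we parametrize connections
and establish two properties of $\fA_{ij}$. The upper bound for Lipschitz
connections is proved in Section \ref{sec:upper}, and the proof of Theorem
\ref{teo:main} is completed in Section \ref{sec:min}.

\section{Some preliminaries}\label{sec:prel}

\subsection{Graphs of functions of bounded variation}

For $\varphi\in\BV(0,\ell)$ we denote by $\varphi(s_\pm)$ the one-sided limits,
with the convention $\varphi(0_-)=\varphi(\ell_+)=0$ of \cite{BEPS}. The
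\emph{generalized graph} of $\varphi$ is the union, over $s\in[0,\ell]$, of the
closed segments joining $(s,\varphi(s_-))$ to $(s,\varphi(s_+))$. By an
\emph{arc} we mean the oriented image of a compact interval, possibly reduced
to a point, under an injective Lipschitz map. The next fact is well known; we
include a proof for completeness.

\begin{Lemma}\label{lem:arc}
A set $G\subset[0,\ell]\times\R$ is the generalized graph of a function in
$\BV(0,\ell)$ if and only if it is an arc from $(0,0)$ to $(\ell,0)$ along
which the first coordinate is nondecreasing.
\end{Lemma}

\begin{proof}
Let $G$ be the generalized graph of $\varphi$. Extend $\varphi$ by zero to
$\R$, let $\mu:=\mathcal L^1+|\varphi'|$, and set
$\theta(s,h):=\mu([0,s))+|h-\varphi(s_-)|$ on $G$. The segment of $G$ over $s$
is mapped bijectively onto $[\mu([0,s)),\mu([0,s])]$, and these intervals
partition $[0,\mu([0,\ell])]$ in the order of $s$. Moreover
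$|s-\bar s|+|h-\bar h|\le|\theta(s,h)-\theta(\bar s,\bar h)|$ on $G$. Thus
$\theta^{-1}$ is the required parametrization.

Conversely, let $(a,b)$ be an injective Lipschitz parametrization of $G$ with
$a$ nondecreasing, and write $a^{-1}(s)=[\sigma_-(s),\sigma_+(s)]$. The function
$\sigma_-$ is increasing, with one-sided limits $\sigma_\pm(s)$ at $s$. Hence
$\varphi:=b\circ\sigma_-$ has bounded variation and
$\varphi(s_\pm)=b(\sigma_\pm(s))$ for all $s\in[0,\ell]$. On $a^{-1}(s)$ the
function $b$ is continuous and injective, so its image is the interval with
endpoints $\varphi(s_\pm)$.
\end{proof}

\subsection{Traces}

We shall use the classical trace theorem, see \cite{Ga} and
\cite[Chapter 18]{Le}.

\begin{Theorem}\label{teo:trace}
Let $\Rect\subset\R^2$ be a bounded open rectangle.
\begin{itemize}
\item[(i)] Every $\psi\in L^1(\partial\Rect)$ is the trace of some
$w\in W^{1,1}(\Rect)$ with
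$\|w\|_{W^{1,1}(\Rect)}\le C\|\psi\|_{L^1(\partial\Rect)}$, where $C$ depends
only on $\Rect$.
\item[(ii)] A function in $W^{1,1}(\Rect)$ with zero trace is a limit in
$W^{1,1}(\Rect)$ of functions in $\mathcal C_c^\infty(\Rect)$.
\end{itemize}
\end{Theorem}

\section{Connections and the functional $\G$}\label{sec:G}

Let $n_{ij}$ be the inward unit normal to the side
$\overline{\alpha_i\alpha_j}$ of $\T$. The \emph{$ij$-coordinates} of a point
$z$ of the target plane are the orthonormal coordinates $(s,h)$ given by
\[
z=\alpha_i+s\,\frac{\alpha_j-\alpha_i}{\ell_{ij}}+h\,n_{ij}.
\]

\begin{Definition}[\textbf{Connections} \cite{BEPS}]\label{def:connection}
The class $X$ consists of the triples $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ of
subsets of $\T$ with the following properties: $\alpha_i\in\Gamma_i$; there is
a point $p$, the triple point, with $\Gamma_i\cap\Gamma_j=\{p\}$ for all $ij$;
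in the $ij$-coordinates, $\Gamma_{ij}:=\Gamma_i\cup\Gamma_j$ is the generalized
graph of some $\varphi_{ij}\in\BV(0,\ell_{ij})$. We write $\Gamma\in X_\Lip$ if
each $\Gamma_{ij}$ is the graph of a Lipschitz function on $[0,\ell_{ij}]$.
\end{Definition}

The triple point may lie on $\partial\T$, or be a vertex, and $\T$ may be
obtuse.

\begin{Lemma}[\textbf{Monotonicity of the branches}]\label{lem:branches}
A triple $\Gamma$ is a connection with triple point $p$ if and only if
\begin{itemize}
\item[(i)] each $\Gamma_i$ is an arc in $\T$ from $p$ to $\alpha_i$, along which
$z\mapsto z\cdot(\alpha_i-\alpha_j)$ is nondecreasing for both $j\ne i$;
\item[(ii)] any two of these arcs meet only at $p$.
\end{itemize}
\end{Lemma}

\begin{proof}
If (i) and (ii) hold, $\Gamma_{ij}$ is an arc from $\alpha_i$ to $\alpha_j$ with
nondecreasing first $ij$-coordinate, and Lemma \ref{lem:arc} applies.
Conversely, if $\Gamma\in X$, then each $\Gamma_{ij}$ is such an arc by the same
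lemma. The sets $\Gamma_i$ are closed, since for instance
$\Gamma_1=\Gamma_{12}\cap\Gamma_{31}$. Hence each component of
$\Gamma_{ij}\setminus\{p\}$ lies in exactly one of $\Gamma_i$, $\Gamma_j$. As
$\alpha_i\in\Gamma_i$ and $\alpha_j\in\Gamma_j$, these two sets are the subarcs
of $\Gamma_{ij}$ joining $p$ to $\alpha_i$ and to $\alpha_j$, and (i) follows.
\end{proof}

For $\{i,j,k\}=\{1,2,3\}$ we introduce a vector and a norm on $\R^2$:
\[
e_i:=(\alpha_i-\alpha_j)+(\alpha_i-\alpha_k),\qquad
\|w\|_i:=|w\cdot(\alpha_i-\alpha_j)|+|w\cdot(\alpha_i-\alpha_k)|.
\]
If $z$ precedes $z'$ on a curve with the monotonicity in (i), then
\begin{equation}\label{eq:key}
\|z'-z\|_i=(z'-z)\cdot e_i .
\end{equation}
Thus $z\cdot e_i$ is strictly increasing along $\Gamma_i$, and can be used as a
parameter. Consequently every connection is the triple of the images of a
tripod, in the following sense.

\begin{Definition}[\textbf{Tripods}]\label{def:tripod}
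A tripod is a triple $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ of continuous maps
$[0,1]\to\T$ such that $\gamma_1(0)=\gamma_2(0)=\gamma_3(0)$ and, for every $i$,
\[
\gamma_i(1)=\alpha_i,\qquad
\gamma_i\cdot(\alpha_i-\alpha_j)\text{ is nondecreasing for }j\neq i,\qquad
\gamma_i\cdot e_i\text{ is affine}.
\]
We denote by $Y$ the set of tripods, with the topology of uniform convergence.
\end{Definition}

By \eqref{eq:key}, a tripod satisfies
\begin{equation}\label{eq:speed}
\|\gamma_i(\tau)-\gamma_i(\sigma)\|_i
=|\tau-\sigma|\,\|\alpha_i-\gamma_i(0)\|_i,\qquad\sigma,\tau\in[0,1].
\end{equation}
So each $\gamma_i$ is either constant or bi-Lipschitz, and is $L$-Lipschitz for
a constant $L$ depending only on $\T$. In particular the images of a tripod
satisfy condition (i) of Lemma \ref{lem:branches}, though possibly not (ii).
The conditions in Definition \ref{def:tripod} are preserved by convex
combinations and uniform limits. By the Ascoli--Arzel\`a theorem,
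\begin{equation}\label{eq:compact}
Y\text{ is convex and compact.}
\end{equation}

Given $\gamma\in Y$, we join two branches into a path from $\alpha_i$ to
$\alpha_j$,
\[
\gamma_{ij}(\sigma):=
\begin{cases}
\gamma_i(-\sigma)&\text{if }\sigma\in[-1,0],\\
\gamma_j(\sigma)&\text{if }\sigma\in[0,1],
\end{cases}
\]
and denote by $(a_{ij}(\sigma),b_{ij}(\sigma))$ its $ij$-coordinates. The
function $a_{ij}:[-1,1]\to[0,\ell_{ij}]$ is nondecreasing and onto. Set
\begin{equation}\label{eq:phi}
\varphi_{ij}(s):=b_{ij}\big(\min a_{ij}^{-1}(s)\big),\qquad s\in[0,\ell_{ij}].
\end{equation}
For all but countably many $s$ the interval $a_{ij}^{-1}(s)$ is a point, and
then $(s,\varphi_{ij}(s))$ is the only point of the path lying over $s$. Hence,
when $\gamma$ parametrizes a connection, \eqref{eq:phi} agrees almost everywhere
with the function in Definition \ref{def:connection}. We define $\G(\gamma)$,
for every $\gamma\in Y$, by the right hand side of \eqref{eq:G}.

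\subsection{Two properties of the Dirichlet--Neumann problem}

In this subsection the index $ij$ is omitted.

\begin{Lemma}\label{lem:A}
The functional $\fA$ in \eqref{eq:Aij} is finite and Lipschitz continuous on
$L^1(0,\ell)$. Moreover, if $\varphi\in\Lip([0,\ell])$ and
$\varphi(0)=\varphi(\ell)=0$, the infimum in \eqref{eq:Aij} can be restricted to
the functions
\begin{equation}\label{eq:f}
f(s,t)=\varphi(s)+g(s,t),\qquad
g\in\mathcal C_c^\infty\big((0,\ell)\times(0,+\infty)\big).
\end{equation}
\end{Lemma}

\begin{proof}
Adding $w$ to $f$ changes the integral in \eqref{eq:Aij} by at most
$\|\nabla w\|_{L^1}$. Given $\varphi,\psi\in L^1(0,\ell)$, take $w$ as in Theorem
\ref{teo:trace}(i), with trace $\psi-\varphi$ on $\{t=0\}$ and $0$ on the other
sides. This gives $\fA(\psi)\le\fA(\varphi)+C\|\psi-\varphi\|_{L^1}$. Since
$\fA(0)=\ell r$, the first assertion follows.

For the second, let $f$ be any competitor. The even reflection of
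$f(s,t)-\varphi(s)$ across $\{t=r\}$ belongs to $W^{1,1}((0,\ell)\times(0,2r))$
and has zero trace. It suffices to approximate it as in Theorem
\ref{teo:trace}(ii).
\end{proof}

\section{The upper bound of $\A(u,D)$ by Lipschitz connections}
\label{sec:upper}

\begin{Theorem}\label{teo:upper}
For every $\Gamma\in X_\Lip$ we have $\A(u,D)\le|D|+\G(\Gamma)$.
\end{Theorem}

\begin{proof}
Let $\gamma\in Y$ parametrize $\Gamma$, and let $p$ be the triple point. Fix
three functions $f_{ij}=\varphi_{ij}+g_{ij}$ of the form \eqref{eq:f}.

Let $c_{ij}$ be the arc length parametrization of $C_{ij}$ with $c_{ij}(0)=Q$.
By transversality we can prolong it to an embedded $\mathcal C^2$ curve with
unit speed on $[0,r_{ij}+\delta_0]$, for some $\delta_0>0$, so that the three
added parts are disjoint and lie outside $\overline D$. Let $\nu_{ij}$ be the
unit normal field which along $C_{ij}$ points towards $E_j$. Let $J$ be the
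union of the prolonged curves and $d:=\operatorname{dist}(\cdot,J)$. Fix
$\delta\in(0,\delta_0)$ so small that, for all $ij$, we have $\delta<r_{ij}$ and
$g_{ij}(s,t)=0$ when $t\le\delta$. We shall send first $\eps$, then $\delta$, to
zero.

\smallskip
{\it Step 1.} A map with values in the connection.
Define $v^\eps:=p$ on $J\cap D$ and
\begin{equation}\label{eq:v}
v^\eps(x):=\gamma_i\big(\min\{d(x)/\eps,1\}\big),\qquad x\in E_i,\quad i=1,2,3.
\end{equation}
Then $|v^\eps(x)-v^\eps(y)|\le L|x-y|/\eps$ for all $x,y\in D$. This is clear if
$x$ and $y$ lie in the same $E_i$. Otherwise the segment $\overline{xy}$ meets
$J$, and
\[
|v^\eps(x)-p|+|v^\eps(y)-p|\le\frac L\eps\big(d(x)+d(y)\big)
\le\frac L\eps|x-y|.
\]
The image of $v^\eps$ is Lebesgue negligible, so the area formula yields
\begin{equation}\label{eq:det}
\det\nabla v^\eps=0,\qquad\text{and hence}\qquad
|\nabla v^\eps|\le L/\eps,\qquad\text{a.e. in }D.
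\end{equation}

\smallskip
{\it Step 2.} Definition of $u^\eps$.
Let $S_{ij}^\eps$ be the image of $K_{ij}:=[-1,1]\times[\delta,r_{ij}+\delta]$
under
\[
\Psi_{ij}(\sigma,t):=c_{ij}(t)+\eps\sigma\,\nu_{ij}(t).
\]
For small $\eps$, by the tubular neighbourhood theorem, $\Psi_{ij}$ is a
$\mathcal C^1$ diffeomorphism onto $S^\eps_{ij}$, the three strips are disjoint,
and $d(\Psi_{ij}(\sigma,t))=\eps|\sigma|$. By transversality, each line
$t\mapsto\Psi_{ij}(\sigma,t)$ starts in $D$ and crosses $\partial D$ exactly once,
before $t=r_{ij}+\delta$. So the parts of $S_{ij}^\eps\cap D$ where $\sigma<0$ and
$\sigma>0$ are connected and miss $J$, and they lie in $E_i$ and $E_j$
respectively. Therefore
\begin{equation}\label{eq:vstrip}
v^\eps(x)=\gamma_{ij}(\sigma)\qquad
\text{for }x=\Psi_{ij}(\sigma,t)\in S_{ij}^\eps\cap D.
\end{equation}
With $S^\eps:=S_{12}^\eps\cup S_{23}^\eps\cup S_{31}^\eps$, we set
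\begin{equation}\label{eq:u}
u^\eps(x):=
\begin{cases}
v^\eps(x)+g_{ij}(a_{ij}(\sigma),t)\,n_{ij}
&\text{if }x=\Psi_{ij}(\sigma,t)\in S_{ij}^\eps\cap D,\\
v^\eps(x)&\text{if }x\in D\setminus S^\eps.
\end{cases}
\end{equation}
The added term is Lipschitz on $S_{ij}^\eps$. It vanishes for $\sigma=\pm1$ and
for $t=\delta$, hence on $D\cap\partial S_{ij}^\eps$. Thus
$u^\eps\in\Lip(D;\R^2)$. The maps $u^\eps$ are uniformly bounded and coincide
with $u$ where $d>\eps$, so $u^\eps\to u$ in $L^1(D;\R^2)$.

\smallskip
{\it Step 3.} The area outside the strips.
Let $x\in D\setminus S^\eps$ satisfy $d(x)\le\eps$, and let $c_{ij}(t)$ be a point
of $J$ nearest to $x$. For small $\eps$ we have $t<r_{ij}+\delta$, because the
rest of the prolonged curve has positive distance from $D$. If $t\ge\delta$, then
$x-c_{ij}(t)$ is normal to the curve and $x\in S_{ij}^\eps$, which is excluded.
Hence $t<\delta$. These points $x$ are therefore covered by at most
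$3(\delta/\eps+1)$ disks of radius $2\eps$. In the remaining part of
$D\setminus S^\eps$ we have $\nabla v^\eps=0$. From \eqref{eq:det} we deduce
\begin{equation}\label{eq:out}
\area(u^\eps,D\setminus S^\eps)
\le|D|+\int_{D\setminus S^\eps}|\nabla v^\eps|\,dx
\le|D|+12\pi L(\delta+\eps).
\end{equation}

\smallskip
{\it Step 4.} The area in a strip.
We omit the index $ij$. Since $b=\varphi\circ a$, formulas \eqref{eq:vstrip} and
\eqref{eq:u} say that, in the $ij$-coordinates,
\[
u^\eps(\Psi(\sigma,t))=\big(a(\sigma),f(a(\sigma),t)\big).
\]
By \eqref{eq:speed} and the Lipschitz continuity of $\varphi$, the function $a$ is
bi-Lipschitz or constant on each of $[-1,0]$ and $[0,1]$. The chain rule thus
holds almost everywhere, with $a'f_s:=0$ where $a$ is constant. We have
$\partial_\sigma\Psi=\eps\nu$ and $\partial_t\Psi=\lambda c'$, where
$\lambda:=1+\eps\sigma\,\nu'\cdot c'$ tends uniformly to $1$. In the orthonormal
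frame $(\nu,c')$ of the source,
\[
\nabla u^\eps=
\begin{pmatrix}a'/\eps&0\\ a'f_s/\eps&f_t/\lambda\end{pmatrix},
\qquad dx=\eps\lambda\,d\sigma\,dt,
\]
the derivatives of $f$ being evaluated at $(a(\sigma),t)$. Consequently
\[
\area(u^\eps,S_{ij}^\eps\cap D)\le\int_{K}
\sqrt{(a')^2\big(\lambda^2(1+f_s^2)+f_t^2\big)+\eps^2(\lambda^2+f_t^2)}
\;d\sigma\,dt .
\]
The integrand is uniformly bounded and tends to $a'\sqrt{1+|\nabla f|^2}$. With
the substitution $s=a(\sigma)$ we get
\begin{equation}\label{eq:in}
\limsup_{\eps\to0}\area(u^\eps,S_{ij}^\eps\cap D)
\le\int_\delta^{r+\delta}\!\!\int_0^{\ell}\sqrt{1+|\nabla f|^2}\,ds\,dt .
\end{equation}

Adding \eqref{eq:out} and the three inequalities \eqref{eq:in}, and then letting
$\delta\to0$, we obtain
\[
\A(u,D)\le|D|+\sum_{ij}\int_{\Rect_{ij}}\sqrt{1+|\nabla f_{ij}|^2}\,ds\,dt .
\]
By Lemma \ref{lem:A}, the infimum of the right hand side over the functions
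$g_{ij}$ is $|D|+\G(\Gamma)$.
\end{proof}

\section{Existence of minimizers of $\G$}\label{sec:min}

It remains to compare the infima of $\G$ on $X_\Lip$, on $X$ and on $Y$.

\subsection{Continuity and density}

\begin{Proposition}[\textbf{Continuity of $\G$}]\label{prop:cont}
The functional $\G$ is continuous on $Y$.
\end{Proposition}

\begin{proof}
Let $\gamma^n\to\gamma$ in $Y$, and fix $ij$, which we omit. For almost every $s$
the set $a^{-1}(s)$ is a single point $\sigma$. Any cluster point of
$\sigma_n:=\min(a^n)^{-1}(s)$ belongs to $a^{-1}(s)$, so $\sigma_n\to\sigma$ and
$\varphi^n(s)=b^n(\sigma_n)\to b(\sigma)=\varphi(s)$. By dominated convergence
$\varphi^n\to\varphi$ in $L^1(0,\ell)$, and Lemma \ref{lem:A} applies.
\end{proof}

\begin{Lemma}[\textbf{Density}]\label{lem:dense}
The tripods which parametrize elements of $X_\Lip$ are dense in $Y$.
\end{Lemma}

\begin{proof}
Let $p^*$ be the incenter of $\T$ and
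$\gamma_i^*(\sigma):=(1-\sigma)p^*+\sigma\alpha_i$. Half of any angle of $\T$ is
acute, so $(\alpha_i-p^*)\cdot(\alpha_i-\alpha_j)>0$ for $j\ne i$. Thus
$\gamma^*\in Y$, and $(a_{ij}^*)'\ge\kappa$ a.e.\ for some $\kappa>0$. Given
$\gamma\in Y$ and $\theta\in(0,1)$, the tripod
$\gamma^\theta:=(1-\theta)\gamma+\theta\gamma^*$ satisfies
$(a_{ij}^\theta)'\ge\theta\kappa$ a.e. Hence each path $\gamma_{ij}^\theta$ is
injective, and its image is the graph of the Lipschitz function
$b_{ij}^\theta\circ(a_{ij}^\theta)^{-1}$. So $\gamma^\theta$ parametrizes an
element of $X_\Lip$, and $\gamma^\theta\to\gamma$ as $\theta\to0$.
\end{proof}

\subsection{From tripods to connections}

\begin{Lemma}[\textbf{Removal of an overlap}]\label{lem:overlap}
For every $\gamma\in Y$ there is $\Gamma'\in X$ with $\G(\Gamma')=\G(\gamma)$.
\end{Lemma}

\begin{proof}
Let $\Gamma_i:=\gamma_i([0,1])$ and $p:=\gamma_i(0)$. If any two of these arcs
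meet only at $p$, they form a connection by Lemma \ref{lem:branches}. Suppose
then, relabelling cyclically, that $\Gamma_1\cap\Gamma_2\ne\{p\}$, and let
$q\ne p$ be the last point of $\Gamma_1$ which belongs to $\Gamma_2$. The
nondecreasing function $a_{12}$ is constant between the two passages of
$\gamma_{12}$ through $q$. So the subarcs of $\Gamma_1$ and $\Gamma_2$ from $p$ to
$q$ lie on a line orthogonal to $\alpha_1-\alpha_2$, and, being simple, both
coincide with the segment $\overline{pq}$. We assign this segment to the third
branch:
\[
\Gamma_i':=\text{the subarc of $\Gamma_i$ from $q$ to $\alpha_i$}\quad(i=1,2),
\qquad\Gamma_3':=\overline{qp}\cup\Gamma_3 .
\]
By the choice of $q$ we have $\Gamma_1'\cap\Gamma_2'=\{q\}$.

For $i=1,2$ let $\xi_i(z):=(z-q)\cdot(\alpha_3-\alpha_i)$. This function is
nonincreasing along $\Gamma_i$, so $\xi_i\le0$ on $\Gamma_i'$ and
$\xi_i(p)\ge0$. In fact $\xi_i(p)>0$, because $p-q$ cannot be orthogonal to two
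sides of $\T$. Thus $\xi_i$ increases strictly along the segment from $q$ to $p$,
and is then nondecreasing along $\Gamma_3$. It follows that $\Gamma_3'$ is an arc
from $q$ to $\alpha_3$ with the monotonicity required in Lemma
\ref{lem:branches}. It also follows that $\xi_i>0$ on
$\Gamma_3'\setminus\{q\}$, whence $\Gamma_i'\cap\Gamma_3'=\{q\}$. Therefore
$\Gamma'\in X$.

Finally, $\Gamma_i'\cup\Gamma_3'=\Gamma_i\cup\Gamma_3$ for $i=1,2$, while
$\Gamma_1'\cup\Gamma_2'$ and $\Gamma_1\cup\Gamma_2$ can differ only over one point
of $\overline{\alpha_1\alpha_2}$. The three functions $\varphi_{ij}$ are thus
unchanged almost everywhere.
\end{proof}

Theorem \ref{teo:main} is contained in the following statement.

\begin{Corollary}\label{cor:final}
The functional $\G$ attains its minimum on $X$, and
\[
\A(u,D)\le|D|+\inf_{X_\Lip}\G=|D|+\min_X\G .
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:compact} and Proposition \ref{prop:cont}, $\G$ has a minimum on $Y$.
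Every connection is parametrized by a tripod, so by Lemma \ref{lem:overlap} this
value is also the minimum of $\G$ on $X$. It equals $\inf_{X_\Lip}\G$ by Lemma
\ref{lem:dense} and Proposition \ref{prop:cont}. The inequality follows from
Theorem \ref{teo:upper}.
\end{proof}

\end{document}
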